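\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tO}{\widetilde O}
\newcommand{\diag}{\operatorname{diag}}

\title{Gaussian Universality for Spherical Functional Autoregressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study spherical functional autoregressions driven by isotropic innovations of unknown law. The innovations need not have a mean, and their harmonic coefficients may be dependent in any way that isotropy allows. Suppose that the autoregressive eigenvalues are $O(\ell^{-\beta})$. If $\beta>3/2$, a single randomization turns $n$ observed maps into $(1-\varepsilon)n$ maps from the Gaussian model with the same kernels, with vanishing error in total variation. If $\beta<3/2$, no randomization can produce any fixed fraction of $n$ such maps. The positive result rests on a quantitative central limit theorem in total variation for almost $n$ multipoles jointly. We deduce the exact asymptotic minimax risk in mean square, the minimax rate in sup norm, and simultaneous confidence bands, all without Gaussianity.
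\end{abstract}

\noindent\textbf{MSC:} Primary 62M15; secondary 62B15, 60F05, 62G20, 62M40.

\noindent\textbf{Keywords:} Spherical functional autoregressions, non-Gaussian isotropic fields, Le Cam deficiency, quantitative central limit theorem, confidence bands.

\section{Introduction}

Sequences of maps on the sphere arise in Climate Science, Geophysics and Cosmology. Caponera and Marinucci \cite{CM} proposed to model them as functional autoregressions with isotropic kernels. They obtained convergence rates for a least squares estimator, a quantitative central limit theorem at finitely many points, and weak convergence for kernels with a finite Legendre expansion. Penalized and parametric estimators followed in \cite{CDV,CD}. For general Hilbert-valued autoregressions, see \cite{CP} on convergence rates and \cite{MR} on minimax prediction.

The theory in \cite{CM,CDV} assumes Gaussian innovations, and it relies on the resulting independence of the harmonic coefficients. On the sphere this assumption is hard to relax, because an isotropic field with independent coefficients is necessarily Gaussian \cite{BM}. Non-Gaussian isotropic models are being developed \cite{GM,BLM}, but high-frequency inference for such fields is notoriously delicate \cite{MP10}. Isotropy does make the coefficients uncorrelated, as is exploited in \cite{CMV}. Kernel estimation, however, combines a growing number of multipoles, and their higher-order dependence is then uncontrolled.

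We ask how much of the Gaussian theory survives under isotropy alone. The answer is that essentially all of it does, above a sharp smoothness threshold. If the eigenvalues of the kernels are $O(\ell^{-\beta})$ with $\beta>3/2$, the data can be transformed into a sample from the Gaussian model with the same kernels, losing an arbitrarily small fraction of the observations. The transformation uses neither the kernels nor the law of the innovations. Every estimator, test or confidence set designed for the Gaussian model therefore has a distribution-free counterpart with the same asymptotic guarantees. For $\beta<3/2$ no such transformation exists. Our applications appear to be new even in the Gaussian case: the mean-square rate of \cite{CM} is optimal and we find the exact constant, the sup-norm rate can be improved, and confidence bands do not require a finite expansion.

The comparison of experiments is due to Le Cam \cite{LC}. The closest results we know concern scalar observations. Grama and Neumann \cite{GN} treat nonparametric autoregression with a given error density. The papers \cite{BCZ,CZ} use local medians to reduce regression with unknown errors to a Gaussian problem, and \cite{LBP} constructs reductions from specific location families. That the Gaussian law can be least favourable is familiar from the Chernoff--Savage theorem \cite{CS}. Our main device is a family of signed multipliers that cancel the non-Gaussian terms of a martingale up to any prescribed order. It builds on two known ideas: moment-matching bootstrap weights \cite{Mam}, and the completion of a martingale by a Gaussian vector in Lindeberg's method \cite{BO,CMU}. We also use a smooth version of Huber's score \cite{Hub}.

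Section \ref{sec:back} fixes notation and recalls some tools. Section \ref{sec:model} describes the model, and Section \ref{sec:main} states the results. They are proved in Section \ref{sec:proofs}, with the auxiliary lemmas established in the Appendix.

\section{Background and Notation}\label{sec:back}

We write $|\cdot|$ for the Euclidean norm of a vector or array, $\|\cdot\|$ and $\|\cdot\|_{\HS}$ for the operator and Hilbert--Schmidt norms, and $\preceq$ for the semidefinite order. The positive part of a symmetric matrix $Q$ is $Q_+$. Constants $c,C>0$ may change from line to line. They depend only on fixed parameters, never on the sample size, the multipole, the kernels or the innovation law.

\subsection{Harmonic Analysis on the Sphere}

Let $d_\ell=2\ell+1$. A function in $L^2(\mathbb S^2)$ is described by its vectors of real spherical harmonic coefficients $a_\ell\in\R^{d_\ell}$, $\ell\ge0$. A rotation $g\in SO(3)$ acts on $a_\ell$ by an orthogonal matrix $D^\ell(g)$. With $dg$ the Haar probability measure, Schur's relations \cite{MP11} read
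\begin{equation}\label{schur}
\int D^\ell(g)\,v\,w^\top D^{\ell'}(g)^\top dg=\begin{cases}\langle v,w\rangle I/d_\ell,&\ell=\ell',\\0,&\ell\neq\ell'.\end{cases}
\end{equation}
In particular $\int D^\ell(g)\,dg=0$ for $\ell\ge1$. For the Legendre polynomials we use Bernstein's inequality \cite{Sz} and the classical estimate of the Christoffel function \cite{Nev}. Uniformly over $\vartheta\in[0,\pi]$ and $L\ge1$,
\begin{equation}\label{leg}
|P_\ell(\cos\vartheta)|\le\min\{1,(\ell\sin\vartheta)^{-1/2}\},\qquad
\mathcal L(\cos\vartheta):=\sum_{\ell=0}^L\frac{d_\ell}{16\pi^2}P_\ell^2(\cos\vartheta)\asymp\frac{L}{\sin\vartheta+1/L}.
\end{equation}

\subsection{Total Variation and Matrix Martingales}

By \cite[Theorem 1.1]{DMR} and Pinsker's inequality, if $\Sigma_1\succeq cI$ and $\Sigma_2\succ0$, then in any dimension
\begin{equation}\label{gtv}
\TV\big(\mathcal N(\mu_1,\Sigma_1),\mathcal N(\mu_2,\Sigma_2)\big)\le C\big(|\mu_1-\mu_2|+\|\Sigma_1-\Sigma_2\|_{\HS}\big).
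\end{equation}
If in addition $\mu_1=\mu_2$ and $\Sigma_1\preceq CI$, the distance is at least $c\min\{1,\|\Sigma_1-\Sigma_2\|_{\HS}\}$.

We also use the matrix Freedman inequality \cite{Tr}. Let $X_t$ be $q\times q'$ martingale differences with $\|X_t\|\le R$. Let $E$ be the event that both $\sum_t\E[X_tX_t^\top|\mathcal F_{t-1}]$ and $\sum_t\E[X_t^\top X_t|\mathcal F_{t-1}]$ have norm at most $v$. Then
\begin{equation}\label{freed}
\PP\Big(\max_t\Big\|\sum_{s\le t}X_s\Big\|\ge x,\ E\Big)\le(q+q')\exp\Big(-\frac{x^2}{2v+2Rx/3}\Big).
\end{equation}

\section{Spherical Autoregressions with Isotropic Innovations}\label{sec:model}

The $SPHAR(p)$ model of \cite{CM} is
\[
T_t(x)=\sum_{j=1}^p\int_{\mathbb S^2}k_j(\langle x,y\rangle)T_{t-j}(y)\,dy+Z_t(x),\qquad
\mathbf k(z)=(k_1(z),\dots,k_p(z))^\top=\sum_{\ell\ge0}\phi_\ell\frac{d_\ell}{4\pi}P_\ell(z),
\]
with $\phi_\ell\in\R^p$. Let $a_\ell(t)$ and $Z_\ell(t)$ be the coefficient vectors of $T_t$ and $Z_t$. The model becomes
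\begin{equation}\label{ar}
a_\ell(t)=X_\ell(t)\phi_\ell+Z_\ell(t),\qquad X_\ell(t):=[a_\ell(t-1):\cdots:a_\ell(t-p)]\in\R^{d_\ell\times p}.
\end{equation}
Fix $\delta,\gamma>0$ and $M\ge2$. Let $\mathcal K$ be the set of $u\in\R^p$ for which $1-u_1w-\dots-u_pw^p$ has no zero in $|w|<1+\delta$. This set is compact and contains a neighbourhood of the origin, and $1+\sum_j|u_j|\le2^p$ on it.

\begin{condition}[Stationarity and smoothness]\label{c1}
For some $\beta>1$, the sequence $\phi=(\phi_\ell)$ belongs to
\[
\Theta_\beta:=\{\phi:\ \phi_\ell\in\mathcal K\text{ for }\ell\ge0,\ \ |\phi_\ell|\le\gamma\ell^{-\beta}\text{ for }\ell\ge1\}.
\]
\end{condition}

\begin{condition}[Innovations]\label{c2}
The fields $Z_t$ are i.i.d., and their law $P$ is invariant under rotations. Moreover:

(i) the monopole $Z_0(t)\in\R$ is symmetrically distributed;

(ii) for each $\ell$ there is $m_\ell>0$ such that, for all $u\ge1$,
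\[
\PP(|Z_\ell(t)|\ge m_\ell)\ge1/M,\qquad\PP(|Z_\ell(t)|>um_\ell)\le M(1+\ell)^Mu^{-1/M}.
\]
We write $\mathcal P_M$ for the class of these laws.
\end{condition}

\begin{remark}
Part (ii) is essentially a moment condition of arbitrarily small order, and it places no restriction on dependence. Every centred Gaussian isotropic field with positive spectrum belongs to $\mathcal P_2$. For suitable $M$, (ii) also holds for Student and sub-Gaussian stable fields. By hypercontractivity and the Paley--Zygmund inequality, it holds for polynomials of Gaussian fields, provided their spectrum is positive. Part (i) is used only for $\ell=0$, where rotations act trivially. Without it, our results and proofs apply to the multipoles $\ell\ge1$, that is, to the kernels up to an additive constant.
\end{remark}

For $u\in\mathcal K$, let $b_j$ be the Taylor coefficients of $(1-\sum_iu_iw^i)^{-1}$, with $b_j=0$ for $j<0$, and put $B_j=(b_{j-1},\dots,b_{j-p})^\top$. Then $|B_j|\le Ce^{-j/C}$. Taking $u=\phi_\ell$, the stationary solution of \eqref{ar} satisfies
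\[
X_\ell(t)=\sum_{j\ge1}Z_\ell(t-j)B_j^\top,
\]
and the series converges almost surely under Condition \ref{c2}. The matrix $\Gamma(u):=\sum_jB_jB_j^\top$ is the autocovariance matrix of a scalar autoregression with unit innovation variance. It is Lipschitz on $\mathcal K$, with $cI\preceq\Gamma\preceq CI$ and $\Gamma(0)=I$. We let $\Pi$ be a measurable nearest-point map onto $\mathcal K$, so that $|\Pi y-u|\le2|y-u|$ for $u\in\mathcal K$.

As in \cite{CM}, we observe $a_\ell(t)$ for $\ell\ge0$ and $t=1,\dots,n$. The law of these data is $\PP^n_{\phi,P}$. We write $\mathbb G^n_\phi$ when $P$ is Gaussian with a fixed positive spectrum. The choice of spectrum is immaterial, since each multipole can be rescaled, and in Gaussian computations we take unit variances. Finally, the \emph{Gaussian sequence model} is
\[
\mathbb Q^{\nu,L}_\phi:=\bigotimes_{\ell=0}^L\mathcal N\Big(\phi_\ell,\frac{\Gamma(\phi_\ell)^{-1}}{\nu d_\ell}\Big).
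\]
For $\nu=n$, these covariances are the asymptotic ones of least squares under Gaussianity.

\section{Main Results}\label{sec:main}

Our first result is a quantitative central limit theorem. It needs no smoothness.

\begin{theorem}[Joint Gaussian approximation]\label{clt}
Fix $\varepsilon,\kappa\in(0,1)$. For all $n$ and $L\ge1$ there is a randomized estimator $\widehat\phi=(\widehat\phi_0,\dots,\widehat\phi_L)$, whose construction uses only $n,L,p,\delta,\varepsilon,\kappa$, such that
\[
\TV\big(\mathrm{Law}(\widehat\phi),\ \mathbb Q_\phi^{n/(1+\varepsilon),L}\big)\le Cn^\kappa\sqrt{L/n}
\]
for all $P\in\mathcal P_M$ and all $\phi$ with $\phi_\ell\in\mathcal K$.
\end{theorem}

Thus almost $n$ multipoles can be estimated with errors that are jointly independent and Gaussian, up to a vanishing error in total variation, however dependent the innovations are across multipoles. Our central result concerns the whole experiment. For $r>0$ define
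\[
\Delta_n(\beta,r):=\inf_{\mathsf K}\ \sup_{\phi\in\Theta_\beta,\ P\in\mathcal P_M}\TV\big(\mathsf K\PP^n_{\phi,P},\ \mathbb G_\phi^{\lfloor rn\rfloor}\big),
\]
where the infimum runs over all Markov kernels.

\begin{theorem}[Universality and its threshold]\label{univ}
\leavevmode

(a) If $\beta>3/2$ and $r<1$, then $\Delta_n(\beta,r)=O(n^{-a})$ for every $a<\frac{2\beta-3}{4\beta-2}$.

(b) If $1<\beta<3/2$, then $\Delta_n(\beta,r)\to1$ for every $r>0$.
\end{theorem}

\begin{remark}
Part (a) transfers any Gaussian procedure, with its risk for any loss in $[0,1]$, to all of $\mathcal P_M$. In this sense the Gaussian law is least favourable for all decision problems at once. Adaptive procedures transfer too: taking $L=\lfloor n^{1-3\kappa}\rfloor$ in the proof gives one Markov kernel that works for all $\gamma$ and all $\beta$ with $(1-3\kappa)(2\beta-2)>1$.
\end{remark}

\begin{remark}
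The laws used in part (b) have light tails, so the obstruction is dependence alone. Part (b) also shows that the range of Theorem \ref{clt} is optimal on the polynomial scale. Indeed, an approximation with $L=n^{1+a}$, $a>0$, would give $\Delta_n\to0$ for some $\beta<3/2$, by Lemma \ref{sim} below. We do not settle the boundary case $\beta=3/2$.
\end{remark}

We turn to the kernels. Given $\widehat\phi$ from Theorem \ref{clt}, let $\widehat{\mathbf k}_L(z)=\sum_{\ell\le L}\widehat\phi_\ell d_\ell P_\ell(z)/(4\pi)$. Let $r_p(s)$ be the minimax quadratic risk for estimating $u\in\R^p$, $|u|\le s$, from one observation with law $\mathcal N(u,I)$. The function $r_p$ is nondecreasing, and $r_p(s)\le\min\{p,s^2\}$.

\begin{theorem}[Minimax estimation]\label{mm}
\leavevmode

(a) Let $\beta>1$, and let $\mathcal P$ be either $\mathcal P_M$ or a single Gaussian law with positive spectrum. In both cases
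\[
\lim_{n\to\infty}n^{\frac{2\beta-2}{2\beta-1}}\inf_{\widehat{\mathbf k}}\sup_{\phi\in\Theta_\beta,\,P\in\mathcal P}\E\int_{-1}^1|\widehat{\mathbf k}(z)-\mathbf k(z)|^2dz=\frac1{8\pi^2}\int_0^\infty r_p\big(\sqrt2\,\gamma x^{1/2-\beta}\big)\,dx.
\]

(b) Let $\beta>2$, $\varrho_n=n^{-\frac{\beta-2}{2\beta-2}}$, $L=\lfloor n^{1/(2\beta-2)}\rfloor$ and $\kappa<1/4$. Then $\sup_z|\widehat{\mathbf k}_L(z)-\mathbf k(z)|=O_\PP(\varrho_n)$, uniformly over $\Theta_\beta\times\mathcal P_M$. Conversely, for large $n$, every estimator satisfies
\[
\sup_{\phi\in\Theta_\beta}\mathbb G^n_\phi\Big(\sup_z|\widehat{\mathbf k}(z)-\mathbf k(z)|\ge c\varrho_n\Big)\ge1/4.
\]
\end{theorem}

\begin{remark}
Part (a) covers the full range $\beta>1$, including values for which universality fails. It shows that the mean-square rate of \cite{CM} is optimal, and that ignorance of the innovation law costs nothing, even in the constant. The sup-norm bound of \cite{CM} has the slower order $n^{-(\beta-2)/(2\beta-1)}$.
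\end{remark}

It is observed in \cite{CM} that the normalized estimation error has no weak limit in $C[-1,1]$ when $L\to\infty$. Uniform inference is nevertheless possible. Let $\zeta_\ell$ be independent standard normal variables, and let $q_{L,\alpha}$ be the $(1-\alpha)$-quantile of $\sup_z|U_L(z)|$, where
\[
U_L(z):=\frac1{4\pi\sqrt{\mathcal L(z)}}\sum_{\ell=0}^L\sqrt{d_\ell}\,\zeta_\ell P_\ell(z).
\]
This quantile involves no unknown quantity.

\begin{theorem}[Confidence bands]\label{band}
Let $\beta>2$, $\alpha\in(0,1)$ and $L=\lfloor n^a\rfloor$, with $\frac1{2\beta-2}<a<1-2\kappa$. For each $j\le p$, uniformly over $\Theta_\beta\times\mathcal P_M$,
\[
\PP\Big(|\widehat k_{j;L}(z)-k_j(z)|\le q_{L,\alpha}\sqrt{(1+\varepsilon)\mathcal L(z)/n}\ \text{ for all }z\in[-1,1]\Big)\to1-\alpha.
\]
\end{theorem}

\begin{remark}
The estimator is explicit, but its tuning is chosen for the convenience of the proofs. We make no claim about its performance at practical sample sizes.
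\end{remark}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Gaussianization of Martingales}

Define the space-time Hermite polynomials by $e^{sw-s^2v/2}=\sum_js^j\mathrm{He}_j(w,v)/j!$. Thus $\mathrm{He}_1=w$ and $\mathrm{He}_2=w^2-v$.

\begin{lemma}\label{weights}
For $\varepsilon>0$ and $k\ge2$ there is a random pair $(W,V)$, with finite support in $\R^2$, such that
\[
\E W=1,\qquad\E V=1+\varepsilon,\qquad\E\,\mathrm{He}_j(W,V)=0\quad(2\le j\le k).
\]
\end{lemma}

\begin{lemma}\label{gauss}
Let $\varepsilon\in(0,1)$ and $k\ge2$. Let $\xi_1,\dots,\xi_N$ be martingale differences in $\R^q$ with $|\xi_t|\le b$. Independently of them, take i.i.d.\ copies $(W_t,V_t)$ of the pair in Lemma \ref{weights} and an independent vector $\mathcal G\sim\mathcal N(0,I_q)$. Put $Q_t=I-\sum_{s\le t}V_s\xi_s\xi_s^\top$. Then
\[
\TV\Big(\sum_tW_t\xi_t+(Q_N)_+^{1/2}\mathcal G,\ \mathcal G\Big)\le\PP\Big(\sum_t\E[\xi_t\xi_t^\top|\mathcal F_{t-1}]\not\preceq(1-\varepsilon)I\Big)+CNb^{k+1}+Cqe^{-1/(Cb^2)},
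\]
where $C$ depends only on $\varepsilon$ and $k$. Outside an event whose probability obeys the same bound, $Q_N\succeq\varepsilon^2I/2$ and $\sum_t\xi_t\xi_t^\top\preceq2I$.
\end{lemma}

The dimension enters only through the last term, and only an upper bound on the conditional covariance is required. We shall construct a bounded score for which isotropy provides this upper bound with the Gaussian constant.

\subsection{The Estimator}

In proving Theorem \ref{clt} we may assume that $n$ is large and $L\le n^{1-2\kappa}$, since the claim is otherwise trivial. Put
\[
\lambda=\lceil\log n\rceil,\quad J=\lambda^2,\quad q=p(L+1),\quad\tau=n^{(1-\kappa)/2},\quad\omega=\sqrt L/\tau\le n^{-\kappa/2}.
\]
Sums over $t$ now run over $\lambda^8+J<t\le n$, and $N\sim n$ is the number of terms. We let $\mathcal F_t=\sigma(Z_s,s\le t)$.

An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-A})$ for every $A$. We write $U=\tO(a)$ if $\|U\|\le\lambda^Ca$ w.o.p. These statements are uniform in $\phi,P,L,\ell,t$, so union bounds over $\ell,t\le n$ cost nothing.

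In any dimension, let $\psi(w)=\chi(|w|)w/|w|$, where $\chi(0)=0$ and $\chi'(s)=\min\{1,(2-s)_+\}$. Then $\psi=\nabla\rho$ for a convex function $\rho$, and $\psi$ commutes with orthogonal maps. Moreover $\psi(w)=w$ for $|w|\le1$, and
\[
|\psi(w)|\le\min\{|w|,2\},\qquad0\preceq\psi'(w)\preceq I,\qquad\|\psi'(w)\|\le C/(1+|w|).
\]
The local Lipschitz constant of $\psi'$ at $w$ is at most $C/(1+|w|)^2$. These constants do not depend on the dimension.

\emph{Normalization.} Let $c_\ell$ be $\lambda$ times the $\lambda^4$-th largest of $|a_\ell(1)|,\dots,|a_\ell(\lambda^8)|$, with $c_\ell=1$ if that value is zero. Divide \eqref{ar} by the predictable quantity $s_\ell(t)=\max\{c_\ell,|X_\ell(t)|/\lambda\}$ to obtain
\[
y_\ell(t)=x_\ell(t)\phi_\ell+e_\ell(t),\qquad(y_\ell,x_\ell,e_\ell):=(a_\ell,X_\ell,Z_\ell)/s_\ell,\qquad|x_\ell(t)|\le\lambda.
\]

\emph{Pilot.} Let $\widetilde\phi_\ell$ minimize $\sum_t\rho(y_\ell(t)-x_\ell(t)u)$ over $|u|\le2^p$. We work with the rescaled vectors $\theta=(\sqrt{d_\ell}\,\phi_\ell)_{\ell\le L}$ and $\widetilde\theta=(\sqrt{d_\ell}\,\widetilde\phi_\ell)_{\ell\le L}$ in $\R^q$.

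\emph{Joint score.} For $u\in\R^q$ and $g\in SO(3)$, let
\[
f_t^g(u)=\Big(\sqrt{d_\ell}\,x_\ell(t)^\top D^\ell(g)\,\psi\big(y_\ell(t)-x_\ell(t)u_\ell/\sqrt{d_\ell}\big)\Big)_{\ell\le L},\qquad f_t=f_t^{\mathrm{id}}.
\]
The norm of $f_t$ is typically of order $\sqrt L$, but it can be of order $L$ when the multipoles align. We therefore truncate it with $\Psi(f)=\tau\psi(f/\tau)$, and remove the resulting bias by averaging over rotations:
\[
\Upsilon(f)=\Psi(f)-f,\qquad\mu_t(u)=\int\Upsilon(f_t^g(u))\,dg,\qquad\eta_t(u)=\Psi(f_t(u))-\mu_t(u).
\]
The Jacobian of $-\Psi\circ f_t$ is
\[
A_t(u)=\Psi'(f_t(u))\,\diag_\ell\Big(x_\ell(t)^\top\psi'\big(y_\ell(t)-x_\ell(t)u_\ell/\sqrt{d_\ell}\big)x_\ell(t)\Big),\qquad\|A_t(u)\|\le\lambda^2.
\]

\emph{Randomized step.} Take $(W_t,V_t)$ and $\mathcal G$ as in Lemma \ref{gauss}, with parameters $\varepsilon/4$ and $k=\lceil5/\kappa\rceil$. Put
\[
\widehat H=\sum_tA_t(\widetilde\theta),\qquad\widehat\zeta_t=\widehat H^{-1}\eta_t(\widetilde\theta),\qquad\widehat S=\frac{1+\varepsilon}n\diag_\ell\big(\Gamma(\Pi\widetilde\phi_\ell)^{-1}\big),
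\]
with $\widehat\zeta_t=0$ if $\widehat H$ is singular. The estimator is $\widehat\phi_\ell=\widehat\theta_\ell/\sqrt{d_\ell}$, where
\begin{equation}\label{est}
\widehat\theta=\widetilde\theta+\sum_tW_t\widehat\zeta_t+\Big(\widehat S-\sum_tV_t\widehat\zeta_t\widehat\zeta_t^\top\Big)_+^{1/2}\mathcal G.
\end{equation}

The next two lemmas describe these objects. Let $\sigma_\ell^2=\E\min\{|Z_\ell|/c_\ell,2\}^2$, computed for a fresh innovation with $c_\ell$ held fixed.

\begin{lemma}\label{design}
There are matrices $G_\ell,H_\ell,H$, depending on the data only through the scales $(c_\ell)$, with the following properties.

(a) On an $\mathcal F_{\lambda^8}$-measurable event that holds w.o.p., for all $\ell\le L$,
\[
\sigma_\ell^2\ge\lambda^{-12},\qquad G_\ell\succeq(1-o(1))\sigma_\ell^2\Gamma(\phi_\ell),\qquad(1-\lambda^{-3})G_\ell\preceq H_\ell\preceq G_\ell,
\]
and $\|H-\diag(H_\ell)\|\le8\lambda^4\omega^2$.

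(b) Up to errors $\tO(\sqrt n)$, the sums $\sum_tx_\ell^\top x_\ell$ and $\sum_tx_\ell^\top\psi'(e_\ell)x_\ell$ equal $NG_\ell$ and $NH_\ell$ respectively, and both $\sum_tA_t(\theta)$ and $\sum_tW_tA_t(\theta)$ equal $NH$.
\end{lemma}

\begin{lemma}\label{score}
(a) The $\eta_t(\theta)$ are martingale differences with $|\eta_t(\theta)|\le3\tau$, and
\[
\sum_t\E[\eta_t(\theta)\eta_t(\theta)^\top|\mathcal F_{t-1}]\preceq N\diag(\sigma_\ell^2G_\ell)+\tO(n\omega)I.
\]

(b) For every $\ell\le L$, $\widetilde\theta_\ell-\theta_\ell=\tO(n^{-1/2})$.

(c) We have $A_t(\widetilde\theta)-A_t(\theta)=\tO(n^{-1/2})$ and
\[
r_t:=\eta_t(\widetilde\theta)-\eta_t(\theta)+A_t(\theta)(\widetilde\theta-\theta)=\tO(\omega/\sqrt n).
\]
\end{lemma}

\begin{proof}[Proof (Theorem \ref{clt})]
Let $S=(1+\varepsilon)n^{-1}\diag(\Gamma(\phi_\ell)^{-1})$. We must compare $S^{-1/2}(\widehat\theta-\theta)$ with $\mathcal N(0,I)$. On the event of Lemma \ref{design}(a) we have $\|H^{-1}\|\le C\lambda^{12}$. Define there
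\[
\xi_t=S^{-1/2}(NH)^{-1}\eta_t(\theta),
\]
and set $\xi_t=0$ elsewhere. These are martingale differences bounded by $b=C\lambda^{12}n^{-\kappa/2}$. By Lemma \ref{design}(a),
\[
\sigma_\ell^2H_\ell^{-1}G_\ell H_\ell^{-1}\preceq(1+o(1))\sigma_\ell^2H_\ell^{-1}\preceq(1+o(1))\Gamma(\phi_\ell)^{-1}.
\]
Also $H^{-1}=\diag(H_\ell^{-1})+\tO(\omega)$. Lemma \ref{score}(a) therefore gives, w.o.p.,
\[
\sum_t\E[\xi_t\xi_t^\top|\mathcal F_{t-1}]\preceq\frac{1+o(1)}{1+\varepsilon}I\preceq(1-\varepsilon/4)I.
\]
By Lemma \ref{gauss} and the choice of $k$, the vector
\begin{equation}\label{oracle}
\sum_tW_t\xi_t+(Q_N)_+^{1/2}\mathcal G
\end{equation}
is within $C/n$ of $\mathcal N(0,I)$ in total variation. We discard an event of probability $C/n$, outside which $Q_N\succeq cI$ and $\sum_t\xi_t\xi_t^\top\preceq2I$. Given the data and the multipliers, both \eqref{oracle} and $S^{-1/2}(\widehat\theta-\theta)$ are Gaussian. We compare their parameters.

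\emph{Means.} Put $\Delta=\widetilde\theta-\theta$, so that $\Delta=\tO(\sqrt{L/n})$. By Lemmas \ref{design}(b) and \ref{score}(c), $\widehat H=NH+\tO(\sqrt n)$. Hence $\widehat H^{-1}=\tO(1/n)$ and $\widehat H^{-1}-(NH)^{-1}=\tO(n^{-3/2})$. The definition of $r_t$ gives
\[
\Delta+\sum_tW_t\widehat\zeta_t=\widehat H^{-1}\Big\{\sum_tW_t\eta_t(\theta)+\Big(\widehat H-\sum_tW_tA_t(\theta)\Big)\Delta+\sum_tW_tr_t\Big\}.
\]
The three terms in braces are $\tO(\sqrt{nL})$, $\tO(\sqrt L)$ and $\tO(\omega\sqrt n)$, the first by \eqref{freed} and Lemma \ref{score}(a). Since $\|S^{-1/2}\|\le C\sqrt n$ and $\sqrt{L/n}\le\omega$,
\[
S^{-1/2}\Big(\Delta+\sum_tW_t\widehat\zeta_t\Big)=\sum_tW_t\xi_t+\tO(\omega).
\]

\emph{Covariances.} As $\Gamma^{-1}$ is Lipschitz, $\|S^{-1/2}\widehat SS^{-1/2}-I\|_{\HS}=\tO(\omega)$. Let $\Xi$ and $\widehat\Xi$ be the matrices with columns $\xi_t$ and $\widehat\xi_t=S^{-1/2}\widehat\zeta_t$. Then $\|\Xi\|^2\le2$ and $\|\Xi\|^2_{\HS}\le2q$. We have
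\[
\widehat\xi_t-\xi_t=S^{-1/2}\widehat H^{-1}\big(\eta_t(\widetilde\theta)-\eta_t(\theta)\big)+S^{-1/2}(\widehat H^{-1}NH-I)S^{1/2}\xi_t.
\]
The first term is $\tO(\sqrt L/n)$, and the matrix multiplying $\xi_t$ in the second is $\tO(n^{-1/2})$. Thus $\|\widehat\Xi-\Xi\|_{\HS}=\tO(\omega)$, and
\[
\Big\|\sum_tV_t(\widehat\xi_t\widehat\xi_t^\top-\xi_t\xi_t^\top)\Big\|_{\HS}\le C(\|\Xi\|+\|\widehat\Xi\|)\,\|\widehat\Xi-\Xi\|_{\HS}=\tO(\omega).
\]
So $S^{-1/2}(\widehat S-\sum_tV_t\widehat\zeta_t\widehat\zeta_t^\top)S^{-1/2}$ is within $\tO(\omega)$ of $Q_N$ in Hilbert--Schmidt norm. In particular it is positive definite, and the positive part in \eqref{est} has no effect.

Apply \eqref{gtv} conditionally and integrate. The distance is at most $C/n+\lambda^C\omega\le Cn^\kappa\sqrt{L/n}$.
\end{proof}

\subsection{Universality}

The following lemma, proved in the Appendix, reconstructs Gaussian maps from the sequence model.

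\begin{lemma}\label{sim}
Let $\varepsilon\in(0,1)$, $m\ge2$, $\nu\ge(1+\varepsilon)m$ and $1\le L\le m^2$. There is a Markov kernel $\mathsf K$ such that, whenever all $\phi_\ell\in\mathcal K$,
\[
\TV(\mathsf K\mathbb Q^{\nu,L}_\phi,\mathbb G^m_\phi)\le C\sqrt{\frac{\log m}m}+C\Big(m\sum_{\ell>L}d_\ell|\phi_\ell|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}[Proof (Theorem \ref{univ}(a))]
Choose $\varepsilon$ with $(1+\varepsilon)^2r\le1$. Compose Theorem \ref{clt} with Lemma \ref{sim}, taking $m=\lfloor rn\rfloor$ and $\nu=n/(1+\varepsilon)$. On $\Theta_\beta$ the total error is $O(n^\kappa\sqrt{L/n}+\sqrt n\,L^{1-\beta})$. Take $L=\lfloor n^{2/(2\beta-1)}\rfloor$ and $\kappa$ small.
\end{proof}

For part (b), we draw the innovations from a long hidden list of Gaussian maps. By the usual birthday argument, the statistician cannot tell this from Gaussian noise. A tester who knows the list, however, sees data of low entropy.

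\begin{proof}[Proof (Theorem \ref{univ}(b))]
Let
\[
L=n\lambda^4,\qquad\Lambda=\{L+1,\dots,2L\},\qquad h=\lambda/(\sqrt n\,L).
\]
For $s\in\{\pm1\}^\Lambda$, put $\phi^s_\ell=(s_\ell h,0,\dots,0)$ on $\Lambda$ and $\phi^s_\ell=0$ elsewhere. Since $\beta<3/2$, $\phi^s\in\Theta_\beta$ for large $n$. Outside $\Lambda$ the innovations will be Gaussian and independent of the rest, so those data can be absorbed into the Markov kernel. Fix a kernel $\mathsf K$. Denote its input and output on $\Lambda$ by $x$ and $y$, and give $s$ the uniform prior. All limits below are uniform in $\mathsf K$.

\emph{Step 1: Gaussian innovations.} For one multipole, let $\Sigma_\pm$ be the covariance of the data when $s_\ell=\pm1$. These matrices have eigenvalues in $[1/2,2]$, and they are exchanged by $a_\ell(t)\mapsto(-1)^ta_\ell(t)$. Also $\|\Sigma_+-\Sigma_-\|_{\HS}\asymp h\sqrt{nL}=\lambda/\sqrt L$. The same holds with $\lfloor rn\rfloor$ maps in place of $n$.

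Let $\widehat s_\ell(y)\in\{\pm1\}$ be the likelihood ratio guess of $s_\ell$ in the target model. Under $\mathbb G^{\lfloor rn\rfloor}_{\phi^s}$ these guesses are independent with means $s_\ell t_\ell$, where $t_\ell$ is the total variation distance between the two laws at multipole $\ell$. By \eqref{gtv} and its converse, for some $c_0>0$,
\begin{equation}\label{tl}
4c_0\lambda/\sqrt L\le t_\ell\le C\lambda/\sqrt L.
\end{equation}

Suppose now that the input $x$ has Gaussian innovations, and $y\sim\mathsf K(x,\cdot)$. Given $(x,y)$, the signs $s_\ell$ are independent with means
\[
w_\ell(x)=\tanh\big(x_\ell^\top(\Sigma_-^{-1}-\Sigma_+^{-1})x_\ell/4\big).
\]
The quadratic form has mean $O(\lambda^2/L)$ and variance $O(\lambda^2/L)$, so $\E|w(x)|^2\le C\lambda^2$. The conditional variance of $\langle s,\widehat s(y)\rangle$ is at most $L$. Hence the event
\[
E=\big\{|w(x)|\le\lambda^2,\ \ \langle s-w(x),\widehat s(y)\rangle\le c_0\lambda\sqrt L\big\}
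\]
has probability tending to one.

\emph{Step 2: the hidden list.} Let $A$ be a list of $n^3$ independent standard Gaussian vectors in $\bigoplus_{\ell\in\Lambda}\R^{d_\ell}$. Under $P_A$, an innovation is a uniformly chosen element of $A$, rotated by an independent Haar rotation. This law is isotropic. Call $A$ \emph{good} if the $\ell$-th component of each of its elements has norm in $[\sqrt{d_\ell}/2,2\sqrt{d_\ell}]$, for all $\ell\in\Lambda$. This has probability tending to one. For good $A$, Condition \ref{c2} holds with $M=2$ and $m_\ell=\sqrt{d_\ell}/2$ on $\Lambda$, so $P_A\in\mathcal P_M$ after rescaling by the spectrum.

With probability $1-O(1/n)$, the elements drawn at times $-n<t\le n$ are distinct. Condition on all the indices and rotations, on this event, and average over $A$. The innovations in this time window are then i.i.d.\ standard Gaussian, and $x$ is a centred Gaussian vector. Earlier innovations enter $x$ with coefficients $O(h^n)$. The covariance of $x$ is therefore within $e^{-n}$, in Hilbert--Schmidt norm, of its value under $\mathbb G^n_{\phi^s}$. By \eqref{gtv}, the law of $(s,x,y)$ is within $o(1)$ of its law in Step 1. Thus $E$ still has probability tending to one, on average over $s$ and good $A$.

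\emph{Step 3: a separating event.} Fix $s$ and a good $A$. Then $|x|\le C\sqrt n\,L$, and $w$ is $n^C$-Lipschitz on this ball. The map $g\mapsto D^\ell(g)$ is $C\ell$-Lipschitz. To any prescribed polynomial accuracy, $x$ is therefore determined by $2n$ indices and by $2n$ rotations taken from a net of polynomial size. Consequently there is a set $\mathcal V$ of at most $e^{Cn\lambda}$ points in the ball of radius $\lambda^2$, such that every possible value of $w(x)$ in that ball is within distance one of $\mathcal V$. For large $n$, the event $E$ implies that $y$ belongs to
\[
F_{s,A}=\Big\{y:\ \langle s,\widehat s(y)\rangle\le2c_0\lambda\sqrt L+\max_{v\in\mathcal V}\langle v,\widehat s(y)\rangle\Big\}.
\]
So $\mathsf K\PP^n_{\phi^s,P_A}(F_{s,A})\to1$ for a suitable choice of $s$ and good $A$.

Under the target law, \eqref{tl} and Chebyshev's inequality give $\langle s,\widehat s\rangle>3c_0\lambda\sqrt L$ with probability tending to one. For $v\in\mathcal V$, the mean of $\langle v,\widehat s\rangle$ is at most $C\lambda^3$. By Hoeffding's inequality, the probability that $\langle v,\widehat s\rangle>c_0\lambda\sqrt L$ is at most $e^{-cL/\lambda^2}=e^{-cn\lambda^2}$. A union bound over $\mathcal V$ gives $\mathbb G^{\lfloor rn\rfloor}_{\phi^s}(F_{s,A})\to0$, uniformly in $s$ and $A$. Hence $\Delta_n(\beta,r)\to1$.
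\end{proof}

\subsection{Minimax Estimation and Confidence Bands}

\begin{proof}[Proof (Theorem \ref{mm})]
(a) Let $L_0=n^{1/(2\beta-1)}$ and $u_\ell=\sqrt{nd_\ell}\,\phi_\ell$. By Parseval's identity, the loss is $(8\pi^2n)^{-1}\sum_\ell|\widehat u_\ell-u_\ell|^2$. The smoothness constraint is $|u_\ell|\le s_\ell:=\gamma\sqrt{nd_\ell}\,\ell^{-\beta}$. Fix $0<a<b$, and let $\Lambda$ be the set of integers in $[aL_0,bL_0]$. Then
\begin{equation}\label{riem}
L_0^{-1}\sum_{\ell\in\Lambda}r_p(s_\ell)\to\int_a^br_p(\sqrt2\,\gamma x^{1/2-\beta})\,dx.
\end{equation}
For large $n$, the balls $|\phi_\ell|\le\gamma\ell^{-\beta}$, $\ell\in\Lambda$, lie in $\mathcal K$. Estimates of $u_\ell$ can be projected on $\{|u|\le s_\ell\}$, and the loss $L_0^{-1}\sum_\Lambda|\widehat u_\ell-u_\ell|^2$ is then bounded. An error $o(1)$ in total variation thus changes its expectation by $o(1)$. Since $\sum_\Lambda|\phi_\ell|^2\to0$, \eqref{gtv} allows us to replace $\Gamma(\phi_\ell)$ by $I$ on $\Lambda$ in the sequence model.

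In the resulting Gaussian shift with unit noise, the minimax risk over the product of balls is $\sum_\Lambda r_p(s_\ell)$. This follows by taking the product of least favourable priors, as in \cite{DLM}. Multiplying or dividing the noise variance by $1+\varepsilon$ changes this risk by at most that factor.

For the lower bound, take Gaussian innovations and restrict to $\phi_\ell=0$ outside $\Lambda$. Apply Lemma \ref{sim} with $m=n$, $\nu=(1+\varepsilon)n$ and $L=\lfloor bL_0\rfloor$. The normalized minimax risk is asymptotically at least $(8\pi^2(1+\varepsilon))^{-1}$ times the limit in \eqref{riem}.

For the upper bound, apply Theorem \ref{clt} with the same $L$, and with $\kappa$ so small that $n^{3\kappa}\sqrt{L/n}\to0$. On $\Lambda$, use the minimax rules of the Gaussian shift. For $\ell>bL_0$, estimate by zero, which costs $\sum_{\ell>bL_0}s_\ell^2\le Cb^{2-2\beta}L_0$. For $\ell<aL_0$, use $\widehat\phi_\ell$ if $\sqrt{nd_\ell}\,|\widehat\phi_\ell-\widetilde\phi_\ell|\le n^\kappa$, and $\widetilde\phi_\ell$ otherwise. The squared error in $u_\ell$ is always at most $Cn^2$. By Lemma \ref{score}(b), it is w.o.p.\ at most
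\[
\min\{nd_\ell|\widehat\phi_\ell-\phi_\ell|^2,\ 3n^{2\kappa}\}.
\]
By Theorem \ref{clt} its expectation is bounded, so these multipoles cost $C(aL_0+1)$ in total. Let $a\to0$, $b\to\infty$ and $\varepsilon\to0$ in both bounds.

(b) Since $L\le\sqrt n$ and $\kappa<1/4$, Theorem \ref{clt} reduces the upper bound to the sequence model. The bias is at most $C\sum_{\ell>L}\ell^{1-\beta}\le CL^{2-\beta}$. Each component of the stochastic error is a centred Gaussian trigonometric polynomial $F(\vartheta)$ of degree at most $L$, where $z=\cos\vartheta$. Its variance is at most $C\mathcal L(\cos\vartheta)/n$, so \eqref{leg} gives $\E\int_0^\pi F^4d\vartheta\le CL^3/n^2$. Nikolskii's inequality $\|F\|_\infty\le CL^{1/4}\|F\|_4$ yields $\E\|F\|_\infty\le CL/\sqrt n$. Both terms are $O(\varrho_n)$.

For the lower bound, compare $\phi=0$ with $\phi_\ell=(c_1L^{-\beta},0,\dots,0)\mathbf 1\{L<\ell\le2L\}$. For small $c_1$, both belong to $\Theta_\beta$. By \eqref{gtv}, their Gaussian laws are at distance at most $Cc_1\sqrt n\,L^{1-\beta}\le1/2$. The values of $k_1(1)$ differ by at least $cL^{2-\beta}$, and the two-point argument concludes.
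\end{proof}

\begin{proof}[Proof (Theorem \ref{band})]
By Theorem \ref{clt} we may work in the sequence model. Let $v_\ell=(\Gamma(\phi_\ell)^{-1})_{jj}$, so that $|\sqrt{v_\ell}-1|\le C|\phi_\ell|$. Then
\[
\frac{\widehat k_{j;L}(z)-k_j(z)}{\sqrt{(1+\varepsilon)\mathcal L(z)/n}}=U_L(z)+\frac{\sum_{\ell\le L}(\sqrt{v_\ell}-1)\sqrt{d_\ell}\,\zeta_\ell P_\ell(z)}{4\pi\sqrt{\mathcal L(z)}}-\frac{\sum_{\ell>L}\phi_{\ell;j}d_\ell P_\ell(z)}{4\pi\sqrt{(1+\varepsilon)\mathcal L(z)/n}}.
\]
Since $\mathcal L\ge cL$ and $\sum_\ell\sqrt{d_\ell}\,|\phi_\ell|\le C$, the supremum of the second term is $O_\PP(L^{-1/2})$. By \eqref{leg}, the numerator of the third term is at most
\[
CL^{2-\beta}\min\{1,(L\sin\vartheta)^{-1/2}\}\le CL^{1-\beta}\sqrt{\mathcal L(z)}.
\]
That term is therefore uniformly $O(\sqrt n\,L^{1-\beta})$. Both remainders are polynomially small in $n$.

The process $U_L$ has unit variance, and its coefficients have derivatives bounded by a power of $L$. A union bound over a grid of polynomial size gives $\E\sup|U_L|\le C\sqrt{\log L}$. The anti-concentration inequality \cite[Corollary 2.1]{CCK} for Gaussian processes with unit variance states that
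\[
\sup_x\PP\big(\big|\sup|U_L|-x\big|\le u\big)\le4u\,(\E\sup|U_L|+1).
\]
The remainders thus change the coverage by $o(1)$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof (Lemma \ref{weights})]
We must show that $(1+\varepsilon,1,0,\dots,0)$ lies in the convex hull of the vectors $(v,\mathrm{He}_1,\dots,\mathrm{He}_k)$, $(w,v)\in\R^2$. If it does not, separation gives $\alpha\ne0$ such that
\[
F(w,v):=\alpha_0(v-1-\varepsilon)+\alpha_1(w-1)+\sum_{j=2}^k\alpha_j\mathrm{He}_j(w,v)\ge0\quad\text{on }\R^2.
\]
Let $j$ be the largest index with $\alpha_j\ne0$. If $j\ge3$, then $s^{-j}F(sw,s^2)\to\alpha_j\mathrm{He}_j(w,1)$ as $s\to\infty$. The limit is a nonzero polynomial with zero Gaussian mean, so it takes negative values, which is impossible. Hence $\alpha_j=0$ for $j\ge3$. Since $v$ ranges over $\R$, we have $\alpha_0=\alpha_2$, and
\[
F=\alpha_2(w^2-1-\varepsilon)+\alpha_1(w-1).
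\]
Taking $w=1$ gives $\alpha_2\le0$, and letting $w\to\infty$ gives $\alpha_2\ge0$. Then $\alpha_1=0$ as well, a contradiction.
\end{proof}

\begin{proof}[Proof (Lemma \ref{gauss})]
Put $c_0=\varepsilon^2/2$. We may assume $b\le1$ and $b^2\max|V|\le c_0/2$, since otherwise the bound exceeds one for large $C$. Include the multipliers up to time $t$ in $\mathcal F_t$, and let $\Sigma_t=\E[\xi_t\xi_t^\top|\mathcal F_{t-1}]$.

The martingale differences $V_t\xi_t\xi_t^\top-(1+\varepsilon)\Sigma_t$ have norm at most $Cb^2$, and their conditional second moments are at most $Cb^2\Sigma_t$. Suppose that $\sum_t\Sigma_t\preceq(1-\varepsilon)I$. By \eqref{freed}, except with probability $Cqe^{-1/(Cb^2)}$,
\[
Q_t\succeq\big(1-(1+\varepsilon)(1-\varepsilon)-c_0\big)I=c_0I\quad\text{for all }t.
\]
The same argument applied to $\xi_t\xi_t^\top-\Sigma_t$ gives $\sum_t\xi_t\xi_t^\top\preceq2I$. This proves the last assertion. It also bounds $\PP(T\le N)$, where $T$ is the first time that $Q_t\not\succeq c_0I$.

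Fix a measurable $f:\R^q\to[0,1]$ and let $u(x,Q)=\E f(x+Q^{1/2}\mathcal G)$. For $Q\succeq c_0I$ and a unit vector $e$, set
\[
U(w,v):=u(x+we,\,Q-vee^\top)=\E f_0(w+\sqrt{c_0-v}\,\zeta),\qquad v<c_0,
\]
where $\zeta\sim\mathcal N(0,1)$ and $f_0(y)=u(x+ye,Q-c_0ee^\top)\in[0,1]$. Thus $\partial_vU=-\frac12\partial_w^2U$. On $|v|\le c_0/2$, each derivative of $U$ is bounded by a constant depending only on its order and on $c_0$. Taylor's formula in $s$ and the heat equation give, for $0\le s\le b$,
\[
U(sW,s^2V)=\sum_{j=0}^k\frac{s^j}{j!}\,\mathrm{He}_j(W,V)\,\partial_w^jU(0,0)+O(s^{k+1}).
\]
Average over $(W,V)$ and write $\xi=se$. By Lemma \ref{weights},
\[
\E\,u(x+W\xi,\,Q-V\xi\xi^\top)=u(x,Q)+\langle\xi,\nabla_xu(x,Q)\rangle+O(b^{k+1}).
\]
Apply this at each step $t\le T\wedge N$, with $x=Y_{t-1}:=\sum_{i<t}W_i\xi_i$, $Q=Q_{t-1}$ and $\xi=\xi_t$. The linear term has mean zero by the martingale property. Summing over $t$,
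\[
|\E u(Y_{T\wedge N},Q_{T\wedge N})-u(0,I)|\le CNb^{k+1}.
\]
Finally, $\E u(Y_{T\wedge N},Q_{T\wedge N})$ differs from $\E f(Y_N+(Q_N)_+^{1/2}\mathcal G)$ by at most $\PP(T\le N)$.
\end{proof}

\begin{proof}[Proof (Lemma \ref{design})]
We drop the index $\ell$ when no confusion arises, and write $R(t)=|Z(t)|$. Let $X^\circ(t)=\sum_{j=1}^JZ(t-j)B_j^\top$. Condition \ref{c2}(ii) and a union bound show that, w.o.p., $R(t-j)\le me^{j/(2C)}$ for all $j>J$, where $C$ is the constant in the bound on $B_j$. Therefore, w.o.p.,
\begin{equation}\label{trunc}
|X(t)-X^\circ(t)|\le mn^{-10}.
\end{equation}

\emph{Step 1: the scales.} Let $u_1\le u_2$ be the lower quantiles of $R$ of orders $1-\lambda^{-3}$ and $1-\lambda^{-8}$. For large $n$ we have $u_1\ge m$.

By binomial concentration, w.o.p.\ more than $(p+1)\lambda^4$ times $t\in(p,\lambda^8]$ have $R(t)\ge u_1$. For each of them, \eqref{ar} gives $|a(t-j)|\ge2^{-p}u_1$ for some $0\le j\le p$. Hence $c_\ell\ge\lambda2^{-p}u_1\ge u_1$.

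In the other direction, w.o.p.\ fewer than $\lambda^2$ times $t\in(-J,\lambda^8]$ have $R(t)>u_2$, because the expected number is at most two. By \eqref{trunc}, $|a(t)|\le Cu_2$ for all $1\le t\le\lambda^8$, with at most $(\lambda^2-1)(J+1)<\lambda^4$ exceptions. Hence $c_\ell\le\lambda^2u_2$.

On the event that $u_1\le c_\ell\le\lambda^2u_2$ for every $\ell\le L$, we obtain
\[
c_\ell\ge m,\qquad\PP(R>c_\ell)\le\lambda^{-3},\qquad\sigma^2\ge\PP(R\ge u_2)\lambda^{-4}\ge\lambda^{-12}.
\]
We now condition on $\mathcal F_{\lambda^8}$ and work on this event.

\emph{Step 2: expectations.} Define $s^\circ,x^\circ,e^\circ$ with $X^\circ$ in place of $X$. Define $f_t^\circ$ and $A_t^\circ$ as $f_t(\theta)$ and $A_t(\theta)$, with $(x^\circ,e^\circ)$ in place of $(x,e)$. For $t>\lambda^8+J$, these variables depend only on the scales and on innovations after time $\lambda^8$. Set
\[
G_\ell=\E\,x^{\circ\top}x^\circ,\qquad H_\ell=\E\,x^{\circ\top}\psi'(e^\circ)x^\circ,\qquad H=\E A_t^\circ.
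\]
We have $\psi'(e^\circ)=I$ on $\{R(t)\le c_\ell\}$, and this event is independent of $x^\circ$. So $(1-\lambda^{-3})G_\ell\preceq H_\ell\preceq G_\ell$.

Since $|X^\circ|\le C\max_{1\le j\le J}R(t-j)$, for large $n$ we have
\[
s^\circ\le\bar s:=\max\Big\{c_\ell,\ \tfrac12\max_{1\le j\le J}R(t-j)\Big\}.
\]
Given their norms, the vectors $Z(t-j)$ are independent and centred, by isotropy or by Condition \ref{c2}(i). Hence, for $v\in\R^p$,
\[
v^\top G_\ell v\ge\E\frac{|X^\circ v|^2}{\bar s^2}=\sum_{j=1}^J\langle B_j,v\rangle^2\,\E\frac{R(t-j)^2}{\bar s^2}\ge(1-\lambda^{-3})^{J-1}\sigma^2\sum_{j=1}^J\langle B_j,v\rangle^2.
\]
In the last step we restricted to the event that the other $J-1$ norms are at most $c_\ell$. The right-hand side is $(1-o(1))\sigma^2v^\top\Gamma(\phi_\ell)v$.

By isotropy and \eqref{schur}, $\E|f_t^\circ|^2\le4\lambda^2(L+1)\le8\lambda^2L$. As $\Psi'=I$ on the ball of radius $\tau$,
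\[
\|H-\diag(H_\ell)\|\le\lambda^2\,\PP(|f_t^\circ|>\tau)\le8\lambda^4\omega^2.
\]
This proves (a).

\emph{Step 3: sums.} The map $X\mapsto x$ is a rescaled projection onto a ball, so it is $1/c_\ell$-Lipschitz. The same bound holds for $X\mapsto\log s$. The maps $r\mapsto\psi(e^rw)$ and $r\mapsto\psi'(e^rw)$ are Lipschitz, uniformly in $w$. By \eqref{trunc} and $c_\ell\ge m$, the quantities $x$, $\psi(e)$ and $\psi'(e)$ are w.o.p.\ within $Cn^{-10}$ of their truncated versions. Each summand in (b) is therefore within $\tO(n^{-8})$ of its truncated version.

The truncated summands have norm at most $C\lambda^2$, and they are i.i.d.\ along each residue class of $t$ modulo $J+1$. Apply \eqref{freed} to each class, recalling that $\E W_t=1$.
\end{proof}

\begin{proof}[Proof (Lemma \ref{score})]
(a) Given $\mathcal F_{t-1}$, the family $(\psi(e_\ell(t)))_\ell$ is invariant in law under the simultaneous action of the matrices $D^\ell(g)$. Thus $f_t^g(\theta)$ and $f_t(\theta)$ have the same conditional law, and
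\[
\E[\eta_t(\theta)|\mathcal F_{t-1}]=\E[f_t(\theta)|\mathcal F_{t-1}]=0.
\]
The last equality uses isotropy for $\ell\ge1$ and symmetry for $\ell=0$. By \eqref{schur} and $s_\ell\ge c_\ell$,
\begin{equation}\label{cov}
\E[f_t(\theta)f_t(\theta)^\top|\mathcal F_{t-1}]=\diag\big(\E[|\psi(e_\ell)|^2|\mathcal F_{t-1}]\,x_\ell^\top x_\ell\big)\preceq\diag(\sigma_\ell^2x_\ell^\top x_\ell).
\end{equation}
For every $u$ and every unit vector $v$, \eqref{schur} also gives the deterministic bounds
\begin{equation}\label{haar}
\int\langle v,f_t^g(u)\rangle^2dg\le4\lambda^2,\qquad\int\mathbf 1\{|f_t^g(u)|>\tau\}\,dg\le8\lambda^2\omega^2.
\end{equation}
Both $\Psi(f)$ and $-\Upsilon(f)$ are multiples of $f$ by a factor in $[0,1]$, and $\Upsilon(f)=0$ for $|f|\le\tau$. The Cauchy--Schwarz inequality and \eqref{haar} give $|\mu_t(u)|\le6\lambda^2\omega$. Hence $|\eta_t|\le3\tau$, and
\[
\E[\langle v,\eta_t(\theta)\rangle^2|\mathcal F_{t-1}]\le\E[\langle v,f_t(\theta)\rangle^2|\mathcal F_{t-1}]+C\lambda^3\omega.
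\]
Sum over $t$, and use \eqref{cov}, Lemma \ref{design}(b) and $n^{-1/2}\le\omega$.

(b) The gradient of the pilot criterion at $\phi_\ell$ is the martingale $-\sum_tx_\ell^\top\psi(e_\ell)$. Its increments are at most $2\lambda$, and by \eqref{cov} their conditional covariances are at most $4\lambda^2I/d_\ell$. Since $d_\ell\le3n$, \eqref{freed} shows that the gradient is $\tO(\sqrt{n/d_\ell})$.

By Lemma \ref{design}, the Hessian at $\phi_\ell$ is w.o.p.\ at least $2n\lambda^{-13}I$. It is $Cn\lambda^3$-Lipschitz, so it remains at least $n\lambda^{-13}I$ within distance $\lambda^{-17}$ of $\phi_\ell$. By convexity, $\widetilde\phi_\ell-\phi_\ell=\tO((nd_\ell)^{-1/2})$.

(c) Let $u$ lie on the segment from $\theta$ to $\widetilde\theta$. By (b), the block-diagonal factors of $A_t(u)$ and $A_t(\theta)$ differ by $\tO(n^{-1/2})$. Also
\[
|f_t(u)-f_t(\theta)|\le\lambda^2|u-\theta|=\tO(\sqrt{L/n}),
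\]
and $\Psi'$ is $C/\tau$-Lipschitz. Since $\sqrt L\le\tau$, we get $A_t(u)-A_t(\theta)=\tO(n^{-1/2})$, uniformly on the segment. Integrating along it,
\[
\Psi(f_t(\widetilde\theta))-\Psi(f_t(\theta))+A_t(\theta)(\widetilde\theta-\theta)=\tO(\sqrt L/n)=\tO(\omega/\sqrt n).
\]

It remains to control $\mu_t$. By \eqref{schur} and (b),
\[
\int|f_t^g(\widetilde\theta)-f_t^g(\theta)|^2dg\le\lambda^4\sum_{\ell\le L}|\widetilde\phi_\ell-\phi_\ell|^2=\tO(1/n),
\]
because $\sum_{\ell\le L}d_\ell^{-1}\le C\lambda$. The map $\Upsilon$ is $1$-Lipschitz. By \eqref{haar}, both $\Upsilon(f_t^g(\widetilde\theta))$ and $\Upsilon(f_t^g(\theta))$ vanish outside a set of rotations of measure at most $16\lambda^2\omega^2$. The Cauchy--Schwarz inequality gives $\mu_t(\widetilde\theta)-\mu_t(\theta)=\tO(\omega/\sqrt n)$.
\end{proof}

The last proof combines Gaussian sample splitting (see, e.g., \cite{RY}) with the idea of measuring time by accumulated information, as in \cite{LS}.

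\begin{proof}[Proof (Lemma \ref{sim})]
For $\ell>L$, output independent white noise. The spectral density of each coefficient, relative to white noise, is $1+O(|\phi_\ell|)$. The covariance matrix of multipole $\ell$ thus differs from the identity by at most $C\sqrt{md_\ell}\,|\phi_\ell|$ in Hilbert--Schmidt norm. By \eqref{gtv}, this accounts for the second term of the bound. We treat the multipoles $\ell\le L$ independently, in two steps.

\emph{Step 1: reduction to a known covariance.} Let $\Sigma_\ell(y)=\Gamma(\Pi y)^{-1}/(\nu d_\ell)$. We observe $Y_\ell\sim\mathcal N(\phi_\ell,\Sigma_\ell(\phi_\ell))$. Draw $U_\ell\sim\mathcal N(0,\Sigma_\ell(Y_\ell))$, and put
\[
Y'_\ell=Y_\ell+U_\ell/a,\qquad Y''_\ell=Y_\ell-aU_\ell,\qquad a^2=\varepsilon/4.
\]
Replace the covariance of each $U_\ell$ by $\Sigma_\ell(\phi_\ell)$. By \eqref{gtv}, applied conditionally after rescaling, this costs at most
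\[
C\,\E\Big(\sum_{\ell\le L}|Y_\ell-\phi_\ell|^2\Big)^{1/2}\le C\sqrt{\log m/m}.
\]
After the replacement, $Y'_\ell$ and $Y''_\ell$ are independent, and $Y''_\ell$ has covariance $(1+a^2)\Sigma_\ell(\phi_\ell)$. At a further cost of the same order, replace this covariance by $(1+a^2)\Sigma_\ell(Y'_\ell)$. We may thus assume that, given $Y'_\ell$,
\[
Y''_\ell\sim\mathcal N(\phi_\ell,\mathcal J_\ell^{-1}),\qquad\mathcal J_\ell=\frac{\nu d_\ell\,\Gamma(\Pi Y'_\ell)}{1+\varepsilon/4},
\]
and the matrix $\mathcal J_\ell$ is known.

\emph{Step 2: sequential simulation.} Suppose we hold $Y\sim\mathcal N(\phi_\ell,\mathcal J^{-1})$, and let $X$ be a known matrix with $X^\top X\prec\mathcal J$. Consider an independent pair
\[
y\sim\mathcal N(X\phi_\ell,I),\qquad Y^*\sim\mathcal N\big(\phi_\ell,(\mathcal J-X^\top X)^{-1}\big).
\]
The statistic $\mathcal J^{-1}\{X^\top y+(\mathcal J-X^\top X)Y^*\}$ is sufficient for $\phi_\ell$, and it has the law of $Y$. We can therefore generate $(y,Y^*)$ from $Y$ exactly, without knowing $\phi_\ell$.

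Start from $Y''_\ell$ and zero initial values. Iterate this operation, each time taking for $X$ the matrix of the last $p$ outputs and continuing with $Y^*$. This reproduces the Gaussian recursion \eqref{ar} exactly, for as long as $\sum_tX(t)^\top X(t)\prec\mathcal J_\ell$. Run $m'=m+\lfloor\varepsilon m/4\rfloor$ steps, with an arbitrary output if this inequality fails.

For the Gaussian recursion, the Gram matrix has mean at most $m'd_\ell\Gamma(\phi_\ell)$, and its entries have variance at most $Cmd_\ell$. Moreover
\[
\frac{\nu}{(1+\varepsilon/4)m'}\ge\frac{1+\varepsilon}{(1+\varepsilon/4)^2}>1,\qquad\E|Y'_\ell-\phi_\ell|^2\le\frac C{md_\ell}.
\]
By Chebyshev's inequality, the simulation fails with probability at most $C/(md_\ell)$. The sum over $\ell\le L$ is at most $C\log m/m$.

Keep the last $m$ outputs. Their covariance differs from the stationary one by an amount exponentially small in $m$. Since $L\le m^2$, a final application of \eqref{gtv} completes the proof.
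\end{proof}

\end{document}
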